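# Metastability and boundary spike dynamics of the Keller–Segel model with volume exclusion in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how spikes move in the Keller–Segel model with quadratic diffusion in a large smooth domain of dimension $d\ge2$. An interior spike stays almost at rest for an exponentially long time, which we compute with its prefactor, and then runs towards the nearest boundary point. Boundary spikes of arbitrary masses slide along the gradient of the mean curvature and are trapped forever near its nondegenerate local maxima. Both laws hold for the parabolic–elliptic and the fully parabolic system. In the plane, for strong chemotaxis and fast chemical relaxation, we also follow the spike through its impact with the boundary, and so describe the solution for all time.

## 1. Introduction and main results

Cells that follow a chemical they secrete, and repel each other on contact, are described by the Keller–Segel system with quadratic diffusion. Carrillo, Chen, Wang, Wang and Zhang [6] computed its compactly supported steady states on an interval. In their simulations an interior spike looks stationary for a long time and then reaches an endpoint, while the free energy falls by a step. They left open both the analysis of this metastability and the question of which steady state is selected. Similar plateaus appear in [4, 7]. In higher dimensions one must also ask *where* on the boundary the cells end up.

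We study these questions for
$$
\begin{cases}
u_t=\nabla\cdot(u\nabla u-u\nabla v), & x\in\Omega_L,\\
\tau v_t=\Delta v-\alpha^2v+u, & x\in\Omega_L,\\
u\,\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega_L .
\end{cases}\tag{1.1}
$$
Here $\Omega_L=L\Omega$, the domain $\Omega\subset\mathbb R^d$ is smooth and bounded, $d\ge2$, $\tau\ge0$, and $\nu$ is the outer normal. The model of [6] with chemosensitivity $\chi$ becomes (1.1), with $\tau=1$ and $\alpha=\chi^{-1/2}$, after multiplying $x$ by $\sqrt\chi$ and $t,v$ by $\chi$. We assume $\chi>1$, which is the condition for the constant state to be unstable in large domains.

In the whole space, steady states are radial [8] and unique for each mass [11]. Radial steady states in a disk are studied in [9]. Shu [22] and Deng [12] obtained convergence rates on the line, for stronger diffusion and kernels of longer range. For linear diffusion and logarithmic sensitivity, Lin, Ni and Takagi [18, 19] showed that least-energy steady states concentrate at a maximum of the mean curvature. The accounts of metastability for linear diffusion in [13, 17] are formal.

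For other equations, slow interior drift [2, 10] and motion along the boundary [1, 3] have been proved separately, using spectral analysis of the linearized operator. See [14] for formal spike dynamics. That approach does not carry over directly to a degenerate equation with a free boundary. We know of no earlier proof of either law for (1.1), or of the passage from one to the other.

**Notation.** Let $K$ be the fundamental solution of $\alpha^2-\Delta$, and let $\mathcal G$ be the inverse of this operator on $\Omega_L$ with Neumann conditions. The steady *bump* of unit mass in $\mathbb R^d$ is $Q=(V-\lambda_Q)_+$, where $V=K*Q$ and $\lambda_Q>0$. It is supported in $\overline{B_l}$, where
$$
Q=\mathcal A\,[\,j(\omega|x|)-j(\omega l)\,],\qquad \omega=\sqrt{1-\alpha^2},\qquad j(r)=r^{1-d/2}J_{d/2-1}(r).\tag{1.2}
$$
The number $\omega l$ lies between the first positive zeros of $j$ and $j'$. Set
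$$
a_*=\int e^{\alpha x_1}Q,\qquad b=\frac1d\int|\nabla V|^2,\qquad c_*=\frac4{d+1}\int_{x_d>0}x_d|\nabla V|^2 .
$$

Fix $R_0>2l$ and $\beta_0\in(0,1)$. A function $u_0\ge0$ is a *$\delta$-spike of mass $M$ at $x$* if it has mass $M$, is supported in $B_{R_0}(x)$, and satisfies
$$
\|u_0\|_{C^{\beta_0}}\le R_0,\qquad \|u_0-\tilde MQ(\cdot-x)\|_{L^\infty(\Omega_L)}\le\delta .
$$
Here $\tilde M=M$ for interior $x$ and $\tilde M=2M$ for $x\in\partial\Omega_L$. When $\tau>0$ we assume that $\partial_\nu v_0=0$, and that $v_0-\mathcal Gu_0$ has norm at most $R_0$ in $C^{2,\beta_0}$ and at most $\delta$ in $H^1$. In the theorems, $\delta$ is small, $L$ is large, and $o(1)$ refers to the limit $\delta\to0$, $L\to\infty$.

For a point $\xi$, let $D$ be its distance to $\partial\Omega_L$ and $P$ its nearest boundary point. Let $k_j$ be the principal curvatures of $\partial\Omega_L$ at $P$, taken positive for a ball. If $P$ is unique and all $k_jD<1$, we call $\xi$ *regular* and put
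$$
F(\xi)=\frac{a_*^2}{2}\Big(\frac{\alpha}{4\pi D}\Big)^{\frac{d-1}2}e^{-2\alpha D}\prod_{j=1}^{d-1}(1-k_jD)^{-1/2}.\tag{1.3}
$$
Almost every point is regular.

**Theorem 1.1 (Metastability of an interior spike).** *Let $\chi>1$ and $\tau\ge0$. Let $x_0\in\Omega$ be regular, with nearest point $p_0\in\partial\Omega$. Let $u_0$ be a $\delta$-spike of mass $M$ at $Lx_0$, let $\xi(t)$ be the centre of mass of $u(t)$, and set*
$$
T_0=\frac{1+\tau bM}{2\alpha M\,F(Lx_0)} .\tag{1.4}
$$
*There are constants $R$ and $D_*$, independent of $L$, such that:*

1. *$\xi$ first reaches distance $D_*$ from the boundary at a time $T=(1+o(1))T_0$;*
2. *for $t\le T$, the support of $u(t)$ lies in $B_R(\xi(t))$, and $\xi(t)$ is within $o(L)$ of the segment from $Lx_0$ to $Lp_0$;*
3. *for each $s<1$, uniformly for $t\le sT_0$,*
$$
\|u-MQ(\cdot-\xi)\|_{L^\infty}=o(1),\qquad \xi(t)=Lx_0+\frac{\nu(p_0)}{2\alpha}\log\frac1{1-t/T_0}+o(1).
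$$

Let $H$ denote the sum of the principal curvatures of $\partial\Omega$.

**Theorem 1.2 (Motion by the curvature gradient).** *Let $\chi>1$, $\tau\ge0$ and $M_1,\dots,M_N>0$. Let $p_i(s)\in\partial\Omega$ solve*
$$
\frac{dp_i}{ds}=\frac{c_*M_i}{1+2\tau bM_i}\,\nabla H(p_i),\tag{1.5}
$$
*and suppose that the $p_i(s)$ converge to distinct nondegenerate local maxima of $H$. Let $u_0$ be a sum of $\delta$-spikes of masses $M_i$ at boundary points $Lp_i(0)+o(L)$.*

*Then for all $t\ge0$ the density is a sum of pieces $u_i$ of masses $M_i$, supported in balls $B_R(P_i(t))$ with $P_i(t)\in\partial\Omega_L$ and $R$ independent of $L$. Moreover,*
$$
\sup_{t\ge0}\Big(\|u_i-2M_iQ(\cdot-P_i)\|_{L^\infty}+\big|L^{-1}P_i(t)-p_i(t/L^3)\big|\Big)=o(1).
$$
*Every limit point as $t\to\infty$ is a steady state with $N$ boundary spikes of masses $M_i$, located within $o(L)$ of the dilated maxima.*

In particular, any set of nondegenerate local maxima of $H$ carries steady states with arbitrarily prescribed masses, and nearby solutions never leave them by more than the errors above. These are higher-dimensional counterparts of the asymmetric boundary spikes of [6].

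The last theorem joins the two regimes.

**Theorem 1.3 (The whole trajectory).** *Let $d=2$. There is $\chi_0=\chi_0(\Omega,M,R_0,\beta_0)$, and for each $\chi>\chi_0$ there is $\tau_0>0$, such that the following holds for $0\le\tau\le\tau_0$.*

*At a time $(1+o(1))T_0$, the solution in Theorem 1.1 is an $o(1)$-spike with the full mass $M$ at a boundary point $Lp_0+o(L)$, for adjusted values of $R_0$ and $\beta_0$.*

*Suppose also that the solution of (1.5) starting at $p_0$ converges to a nondegenerate local maximum $p_\infty$. Then for each $s>1$, uniformly for $t\ge sT_0$,*
$$
\|u-2MQ(\cdot-P(t))\|_{L^\infty}=o(1),\qquad P(t)=Lp_\infty+o(L).
$$

Thus the free energy stays near its initial negative value until time $T_0$, and then drops to twice that value. If $H$ is a Morse function, the theorem identifies the final location for almost every $x_0$. By scaling, small $\tau$ is equivalent to $\tau=1$ with small mass.

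As a check on the constant, put $d=1$ in (1.4). For the first metastability experiment of [6] ($\chi=20$, unit mass, a spike at distance $2.2$ from the endpoint), this gives $T_0\approx17$ in their units. The plateau reported there lasts from $t=1$ to $t=20.5$.

We do not prove Theorem 1.3 for $d\ge3$, for all $\chi>1$, or for large $\tau$. We also do not claim that the limit set in Theorem 1.2 is a single point.

Section 2 treats the gradient-flow structure and the bump. Section 3 confines the support by convex test functions, a device used on the line in [22], combined with a De Giorgi–Stampacchia iteration. Sections 4 and 5 obtain the two laws from a stress identity, in the spirit of vortex dynamics [16]. All errors are controlled by the dissipation, as in [20]. Section 6 treats the impact.

## 2. Gradient-Flow Structure and the Bump Solution

In Sections 2–5, constants may depend on $\Omega$, $\alpha$, $R_0$, $\beta_0$, the masses and an upper bound for $\tau$. They never depend on $L$ or $t$.

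### 2.1 Energy and stress

By a solution we mean a nonnegative weak solution with $u\in L^\infty\cap L^2_tH^1_x$ on bounded time intervals. Such solutions exist globally by the usual regularization [5, 15]; the $H^1$ bound comes from testing with $\log u$.

Put $w=\nabla(v-u)$, $\eta=v-\mathcal Gu$ and $\|v\|_\alpha^2=\int|\nabla v|^2+\alpha^2v^2$. The free energy is
$$
\mathcal E=\frac12\int u^2-\int uv+\frac12\|v\|_\alpha^2=\frac12\int(u^2-u\,\mathcal Gu)+\frac12\|\eta\|_\alpha^2 .
$$
It satisfies
$$
\dot{\mathcal E}=-\mathcal D,\qquad \mathcal D=\int u|w|^2+\tau\int v_t^2 .
$$
Since $\eta=-\tau\mathcal Gv_t$, we have
$$
\|\eta\|_{H^2}\le C\sqrt{\mathcal D}.\tag{2.1}
$$

Let $\sigma=\frac12(u^2-|\nabla v|^2-\alpha^2v^2)$. The second equation of (1.1) gives
$$
uw=-\nabla\cdot(\sigma\,\mathrm{Id}+\nabla v\otimes\nabla v)+\tau v_t\nabla v .
$$
Hence, for every smooth vector field $X$ and almost every $t$,
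$$
\int uw\cdot X=-\int_{\partial\Omega_L}\sigma\,X\cdot\nu+\int(\sigma\,\mathrm{Id}+\nabla v\otimes\nabla v):\nabla X+\tau\int v_t\,X\cdot\nabla v.\tag{2.2}
$$

We use three standard facts.

**(F1)** Local elliptic and parabolic estimates, and the trace and Gagliardo–Nirenberg inequalities, hold in $\Omega_L$ uniformly for $L\ge1$.

**(F2)** As long as $u\le C_1$, the function $v(t)$ is bounded in $C^{1,\beta}$ for some $\beta>0$, uniformly in $t$, $L$ and $\tau$. If $|\nabla v|\le C_2$ on the support of $u$, then $u$ is Hölder continuous up to the boundary and the initial time [21]. Its exponent and norm depend only on $C_1,C_2,R_0,\beta_0$ and $\Omega$.

**(F3)** The support of $u$ expands at a finite speed. This follows by local comparison with the functions $A(|x-z|-r+Ct)_+$.

### 2.2 Stability of the bump

For a bounded, compactly supported $\varrho\ge0$ on $\mathbb R^d$, define
$$
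E(\varrho)=\frac12\int(\varrho^2-\varrho K*\varrho),\qquad I(\varrho)=\int\varrho\,|\nabla(\varrho-K*\varrho)|^2,
$$
and let $\mathfrak e(\varrho)=E(\varrho)-E(Q)\big(\int\varrho\big)^2$ be the excess energy.

**Lemma 2.1.** *(i) We have $\mathfrak e\ge0$. If $\mathfrak e(\varrho)=0$ or $I(\varrho)=0$, then $\varrho$ is a multiple of a translate of $Q$.*

*(ii) Let $\varrho$ range over densities with mass $M$, centre of mass $0$, support in $B_R$ and $\varrho\le C_1$. Then $I(\varrho)\to0$ implies $\mathfrak e(\varrho)\to0$, and $\mathfrak e(\varrho)\to0$ implies $\varrho\to MQ$ in $L^2$. For $d=2$ both implications are uniform in $\alpha\in(0,\frac12]$.*

*Proof.* The potential $-K$ is attractive and no more singular than the Newtonian one. For such potentials and quadratic diffusion, bounded compactly supported steady states are radially decreasing up to translation [8], and there is at most one for each mass [11].

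Minimize $E$ among unit densities supported in $B_r$. By Riesz's inequality there is a radially nonincreasing minimizer. It satisfies $\varrho=(K*\varrho-\lambda)_+$ in $B_r$, with $\lambda=-2E(\varrho)$. Since $\int K=\alpha^{-2}>1$, we have $\lambda\ge c>0$ for large $r$. Also $K*\varrho\le\alpha^{-2}/|B_{|x|}|$, so the support is bounded independently of $r$.

For large $r$ the minimizer is therefore the steady state $Q$, and solving the radial equation gives (1.2). Any $\varrho$ with $\mathfrak e(\varrho)=0$ satisfies the same Euler–Lagrange equation in all large balls, so it is steady. This proves (i).

A bound on $I$ bounds $\varrho^{3/2}$ in $H^1$. A sequence with $I\to0$ thus has a subsequence converging strongly to a steady state. A sequence with $\mathfrak e\to0$ has a subsequence converging weakly to a minimizer, with convergence of $L^2$ norms. Hence (ii) follows from (i).

Adding a constant to $K$ changes neither $I$ nor $\mathfrak e$. For $d=2$, the kernel $K-K(1)$ tends to $-\frac1{2\pi}\log|x|$ in $W^{1,1}_{\rm loc}$ as $\alpha\to0$. By (1.2), the bumps converge along subsequences to a steady state and minimizer for this kernel. The results of [8, 11] also apply to it, so the compactness argument includes the limit $\alpha=0$. ∎

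For $\tau>0$ we need a quantitative form of this lemma.

**Lemma 2.2.** *Fix $R>2l$. Let $\varrho\in H^1$ be a unit density with centre of mass $0$ and support in $B_R$. If $\|\varrho-Q\|_{L^\infty}$ is small enough, then $\|\varrho-Q\|_{L^2}^2\le C\,I(\varrho)$.*

*Proof.* *Step 1: a weighted inequality.* Put $\Phi=K*\varrho-\lambda$ and $\mu=\varrho-\Phi$, with $\lambda$ chosen so that $\mu$ has mean zero on $B_{l/2}$. Then $\Phi$ is close to $V-\lambda_Q$ in $C^1$. Thus $\Phi>0$ on $B_{l/2}$, $\Phi<0$ outside $B_R$, and $x\cdot\nabla\Phi\le-c$ on $B_R\setminus B_{l/2}$. Since $\varrho\ge c$ on $B_{l/2}$, Poincaré's inequality gives $\int_{B_{l/2}}\mu^2\le CI$.

Define
$$
\mathcal N=\mu^2-\Phi_-^2,\qquad \Psi=\int_{\Phi_-}^{\mu}(s+\Phi)\,s\,ds,\qquad \Phi_-=\max(-\Phi,0).
$$
Both functions vanish outside $B_R$. Considering the two signs of $\Phi$ separately, we find
$$
(\varrho-\Phi_+)^2\le\mathcal N,\qquad \varrho\mu^2\le C\mathcal N,\qquad \nabla\Psi=\varrho\mu\nabla\mu+\tfrac12\mathcal N\nabla\Phi .
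$$
On $B_{l/2}$ we have $\mathcal N+|\Psi|\le C\mu^2$. Integrate $\nabla\Psi$ against a smooth vector field that equals $x/|x|^d$ outside $B_{l/2}$. This field is divergence free there, so
$$
\int\mathcal N\le C\int_{B_{l/2}}\mu^2+C\Big(I\int\mathcal N\Big)^{1/2}.
$$
Therefore $\|\varrho-\Phi_+\|_{L^2}^2\le CI$.

*Step 2: nondegeneracy.* Suppose the lemma fails along a sequence $\varrho_n\to Q$, and set $q_n=(\varrho_n-Q)/\|\varrho_n-Q\|_{L^2}$. Convolution with $K$ is compact. By Step 1, a subsequence of $q_n$ then converges strongly to some $q\neq0$ such that, for a constant $\kappa$,
$$
q=(K*q-\kappa)1_{B_l},\qquad \int q=0,\qquad \int xq=0 .
$$
We have $\int qQ=\int q(V-\lambda_Q)=\int Q\,K*q$, while the equation for $q$ gives $\int qQ=\int Q\,K*q-\kappa$. So $\kappa=0$, and $\psi=K*q$ solves
$$
-\Delta\psi+\alpha^2\psi=\psi1_{B_l}.
$$

Expand $\psi$ in spherical harmonics. Since $\int_{B_l}\psi=0$, its radial part has zero derivative at $|x|=l$. Outside $B_l$ that part is a multiple of $K$, so it vanishes there, and hence everywhere. In degree one, $V'<0$ solves the equation and is therefore the ground state. Higher degrees have a strictly larger centrifugal term and so have no solution. Thus $q=\mathbf a\cdot\nabla Q$, and $\int xq=0$ forces $\mathbf a=0$. This is a contradiction. ∎

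### 2.3 The field of a cluster

Let $0\le u\le C_1$ have mass $M$ and centre of mass $\xi$. We attach to it a centre $z$ and a density $\tilde u$ on $\mathbb R^d$, of mass $\tilde M$, in one of two ways.

- *Interior type:* $z=\xi$ and $\tilde u=u$.
- *Boundary type:* $z=P-L^{-1/2}\nu(P)$ and $\tilde u=u+u^*$. Here $u^*$ is the reflection of $u$ in the hyperplane through $z$ orthogonal to $\nu(P)$.

In both cases $z$ is the centre of mass of $\tilde u$. We call $u$ a *cluster of radius $R$* if it is supported in $\overline{B_R(z)}$. For the interior type we also require that this ball lies in $\Omega_L$.

The shift by $L^{-1/2}$ ensures that, for large $L$,
$$
(x-z)\cdot\nu(x)\ge\tfrac12L^{-1/2}-CR^2/L\ge0\quad\text{on }\partial\Omega_L\cap\overline{B_R(z)}.\tag{2.3}
$$

**Lemma 2.3.** *For clusters of a fixed radius,*
$$
|\mathcal Gu|+|\nabla\mathcal Gu|\le Ce^{-c|x-z|}.
$$
*Moreover, $\|\mathcal Gu-K*\tilde u\|_{C^1(\Omega_L)}\to0$ uniformly, as $D\to\infty$ for the interior type and as $L\to\infty$ for the boundary type.*

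*Proof.* Choose $g_0$, bounded in $C^2$ uniformly in $L$, with $\partial_\nu g_0=1$. For small $c>0$ and any $y$, the function
$$
\psi=\exp\big(\sqrt c\,g_0+c\sqrt{1+|x-y|^2}\,\big)
$$
satisfies $(\alpha^2-\Delta)\psi\ge\frac12\alpha^2\psi$ and $\partial_\nu\psi\ge\frac12\sqrt c\,\psi$. Suppose that $(\alpha^2-\Delta)h=f_1$ and $\partial_\nu h=f_2$. Comparison with $\psi$ and (F1) give
$$
|h(y)|+|\nabla h(y)|\le C\sup_x e^{-c|x-y|}\big(|f_1(x)|+|f_2(x)|+|\nabla f_2(x)|\big).\tag{2.4}
$$
This proves the first claim.

For the second, take any sequence and move $z$ to the origin by rigid motions. Along a subsequence, the domains converge to $\mathbb R^d$ or a half-space, $u$ converges weakly, and $\mathcal Gu$ converges locally in $C^1$. The limit is the unique decaying solution of the limiting problem, which in a half-space is obtained by reflection. Uniform exponential decay makes the convergence global. ∎

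It follows that, in the same limits,
$$
\frac12\int(u^2-u\,\mathcal Gu)=\frac M{\tilde M}E(\tilde u)+o(1).\tag{2.5}
$$

## 3. Confinement of the Support

The next lemma turns a small outer mass into an outer vacuum. No smallness of the outer cells' own field is required, because that field enters with a favourable sign.

**Lemma 3.1.** *Let $u$ solve the first equation of (1.1) and be a cluster of radius $R\ge2$ for $t_0\le t\le t_1$, with a uniform Hölder bound. Put*
$$
f=\nabla v-\nabla K*\tilde u,\qquad \Gamma=M|K'(2R)| .
$$
*There are $c_0,\theta>0$, depending only on $d$, $M$ and the Hölder bound, with the following property for large $L$. Suppose that $u(t_0)$ is supported in $B_{R/2}(z(t_0))$, and that on $[t_0,t_1]$*
$$
|f|\le\frac\Gamma{32}\ \text{ on }\operatorname{supp}u,\qquad \int_{|x-z|>R/4}u\le\min\Big\{\frac M2,\;c_0(\Gamma R)^{1/\theta}\Big\}.
$$
*Then $u(t)$ is supported in $\overline{B_{3R/4}(z(t))}$ on $[t_0,t_1]$.*

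*Proof.* We first bound the speed of $z$. For the interior type, $M\dot z=\int uf$. For the boundary type and a unit vector $\mathbf e$ tangent at $P$, symmetry gives $\int u\,\mathbf e\cdot\nabla K*\tilde u=0$. Hence
$$
M\dot\xi\cdot\mathbf e=\int uf\cdot\mathbf e-\frac12\int_{\partial\Omega_L}u^2\,\nu\cdot\mathbf e ,
$$
and the last term is $O(1/L)$. In either case $|f|+|\dot z|\le\Gamma/8$ for large $L$.

For $R/2\le r\le3R/4$, take the convex function $\phi=(|x-z|-r)_+^2$. By (2.3) the boundary term has a favourable sign, so
$$
\frac d{dt}\int\phi u\le d\int_{|x-z|>r}u^2+\int u\nabla\phi\cdot\nabla K*\tilde u+\frac\Gamma8\int|\nabla\phi|u .
$$
Symmetrization gives
$$
\int\tilde u\nabla\phi\cdot\nabla K*\tilde u=-\frac12\iint\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot\frac{x-y}{|x-y|}\,|K'(|x-y|)|\,\tilde u(x)\tilde u(y).
$$
The integrand is nonnegative by convexity. Keep only the pairs with one point in $B_{R/4}(z)$ and the other outside $B_r(z)$. For such a pair, the angle between $x-y$ and $\nabla\phi$ at the outer point is at most $\pi/6$. As $|K'|$ is decreasing, the right side is at most $-\frac\Gamma4\int|\nabla\phi|\tilde u$.

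Since $\phi$ is invariant under the reflection and $|\nabla\phi|\ge2\phi/R$, we obtain
$$
\frac d{dt}\int\phi u\le d\int_{|x-z|>r}u^2-\frac\Gamma{4R}\int\phi u .
$$

Let $\mathfrak m(r)=\sup_t\int_{|x-z|>r}u$. Every small ball centred at a point of the support outside $B_r(z)$ has a fixed fraction of its volume outside $B_r(z)$; for the boundary type, the same holds within $\Omega_L$. If $\beta$ is the Hölder exponent, it follows that $u\le C\mathfrak m(r)^\theta$ outside $B_r(z)$, with $\theta=\beta/(\beta+d)$.

As $\int\phi u=0$ at time $t_0$, we conclude that
$$
\int\phi u\le CR\,\Gamma^{-1}\mathfrak m(r)^{1+\theta}.
$$
For $r_n=(\frac34-2^{-n-2})R$ this gives
$$
\mathfrak m(r_{n+1})\le\frac{C4^n}{\Gamma R}\,\mathfrak m(r_n)^{1+\theta}.
$$
If $\mathfrak m(r_0)\le c_0(\Gamma R)^{1/\theta}$ with $c_0$ small, this recursion forces $\mathfrak m(r_n)\to0$. ∎

**Proposition 3.2.** *Let $u_0$ be one interior $\delta$-spike or a sum of boundary $\delta$-spikes, and put $R=4(R_0+1)$. For every $\varepsilon>0$ there is $D_\varepsilon$ such that the following holds for small $\delta$ and large $L$.*

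*As long as $D\ge D_\varepsilon$ in the first case, or the centres are at least $D_\varepsilon$ apart in the second, $u$ is a sum of uniformly Hölder clusters $u_i$ of radius $R$ and masses $M_i$, and*
$$
\|u_i-\tilde M_iQ(\cdot-z_i)\|_{L^\infty}+\|\eta\|_{H^1}+\int_0^t\mathcal D\le\varepsilon .
$$

*Proof.* We may take $\varepsilon$ small. Consider the maximal interval on which the distance condition holds, the pieces $u_i$ are clusters of radius $R$, and $u\le2\max_iM_i\|Q\|_{L^\infty}+2$. On this interval (F2) applies and the masses are conserved. By Lemma 2.3 and (2.5),
$$
\mathcal E=E(Q)\sum_iM_i\tilde M_i+\sum_i\frac{M_i}{\tilde M_i}\mathfrak e(\tilde u_i)+\frac12\|\eta\|_\alpha^2+o(1)
$$
as $D_\varepsilon,L\to\infty$.

The excess terms are small initially, and $\mathcal E$ decreases. So each $\mathfrak e(\tilde u_i)$, as well as $\|\eta\|_{H^1}$ and $\int_0^t\mathcal D$, stays small. Lemma 2.1 and Hölder continuity give the stated estimate, which also improves the assumed bound on $u$.

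Interpolation with (F2) makes $\|\nabla\eta\|_{L^\infty}$ small, so $f$ is small on each cluster. The mass outside $B_{R/4}(z_i)$ is $O(\varepsilon)$. Lemma 3.1 therefore confines $u_i$ to the ball of radius $3R/4$. By (F3), the interval can end only when the distance condition fails. ∎

## 4. Metastability of Interior Spikes

Since $x_0$ is regular, there are $r_1>r_0>|x_0-p_0|$ such that, for $p\in\partial\Omega$ near $p_0$, the ball of radius $r_1$ tangent at $p$ lies in $\Omega$. Let $\mathcal U$ be the set of points $p-s\nu(p)$ with such $p$ and $0\le s\le r_0$.

For $\xi\in L\mathcal U$ and $y\in\partial\Omega_L$, the tangent ball gives $|y-\xi|^2\ge D^2+c|y-P|^2$. Hence
$$
|y-\xi|-D\ge c\,\ell(y),\qquad \ell(y)=\min\{|y-P|^2/D,\;|y-P|\}.\tag{4.1}
$$

### 4.1 The force exerted by the boundary

**Lemma 4.1.** *Let $u$ be an interior cluster of fixed radius with $\xi\in L\mathcal U$ and $D$ large. Put $\bar v=\mathcal Gu$ and $\hat u=\int e^{\alpha\nu(P)\cdot(x-\xi)}u$. Then*
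$$
\|\bar v-K*u\|_{H^1}^2+\int_{\partial\Omega_L}(\bar v^2+|\nabla\bar v|^2)\le CF,
$$
*and, as $D\to\infty$,*
$$
\frac12\int_{\partial\Omega_L}(|\nabla\bar v|^2+\alpha^2\bar v^2)\,\nu=F\,\big[(\hat u/a_*)^2\nu(P)+o(1)\big].
$$

*Proof.* Recall that
$$
K(r)\sim\frac1{2\alpha}\Big(\frac\alpha{2\pi r}\Big)^{\frac{d-1}2}e^{-\alpha r}\qquad(r\to\infty).
$$
By (4.1), $K*u$ and its first two derivatives are bounded on the boundary by $CK(D)e^{-c\ell}$.

The function $h=\bar v-K*u$ solves $(\alpha^2-\Delta)h=0$ with $\partial_\nu h=-\partial_\nu K*u$. By (2.4), $|h|\le CK(D)$ in $\Omega_L$, and on the boundary
$$
|\bar v|+|\nabla\bar v|\le CK(D)e^{-c\ell},\tag{4.2}
$$
with a smaller $c$. Since $\int_{\partial\Omega_L}e^{-c\ell}\le CD^{(d-1)/2}$ and $K(D)^2D^{(d-1)/2}\le CF$, the boundary integral is $O(F)$. Testing the equation for $h$ with $h$ gives the $H^1$ bound.

Now fix $\Lambda$ and take boundary points $y$ with $|y-P|\le\Lambda\sqrt D$. Both $\nu(y)$ and the direction of $y-\xi$ differ from $\nu=\nu(P)$ by $o(1)$. Therefore, locally in $C^2$,
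$$
\frac{(K*u)(y+x)}{K(|y-\xi|)}=\hat u\,e^{-\alpha\nu\cdot x}+o(1).
$$
The functions $h(y+\cdot)/K(|y-\xi|)$ are uniformly bounded. Any limit solves the homogeneous equation in $\{x\cdot\nu<0\}$ with normal derivative $\alpha\hat u$, so it equals $\hat u\,e^{\alpha\nu\cdot x}$. It follows that
$$
\bar v(y)=(2\hat u+o(1))K(|y-\xi|),\qquad \nabla\bar v(y)=o(1)K(|y-\xi|).
$$

In principal coordinates at $P$ we have
$$
|y-\xi|=D+\frac12\sum_j(D^{-1}-k_j)y_j^2+o(1).
$$
Laplace's method, with (4.2) controlling the region $|y-P|>\Lambda\sqrt D$, gives the leading term
$$
2\alpha^2\hat u^2K(D)^2\prod_j\Big(\frac{\pi D}{\alpha(1-k_jD)}\Big)^{1/2}\nu(P).
$$
By (1.3), this is asymptotic to $(\hat u/a_*)^2F\,\nu(P)$. ∎

### 4.2 Proof of Theorem 1.1

We work in the setting of Proposition 3.2, as long as $\xi\in L\mathcal U$. Write $V_\xi=V(\cdot-\xi)$ and $W=v-MV_\xi$.

By (2.1) and Lemma 4.1, $I(u)\le C(\mathcal D+F)$. Lemma 2.2 then gives
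$$
\|W\|_{H^1}^2\le C(\mathcal D+F).
$$
The Cauchy–Schwarz inequality gives $|\dot\xi|\le C\sqrt{\mathcal D}$.

Use (2.2) with constant vector fields, and note that $u=0$ on the boundary. By (2.1), the trace inequality and Lemma 4.1,
$$
M\dot\xi=M^2F\,(\nu+o(1))+\tau M\int v_t\nabla V_\xi+O\big(\mathcal D+\sqrt{\mathcal DF}\big).
$$
Here $\nu=\nu(P)$, and $o(1)$ is small when $\varepsilon$ is small and $D_\varepsilon$ is large.

For $\tau>0$, the remaining integral is a friction term up to a time derivative. Indeed, $Z=\int_{\Omega_L}W\nabla V_\xi$ satisfies
$$
\dot Z=\int v_t\nabla V_\xi+Mb\,\dot\xi+O\big(\mathcal D+\sqrt{\mathcal DF}\big).
$$
Consequently
$$
\frac d{dt}\big[(M+\tau bM^2)\xi-\tau MZ\big]=M^2F\,(\nu+o(1))+O\big(\mathcal D+\sqrt{\mathcal DF}\big).\tag{4.3}
$$

Both $Z$ and $\int\mathcal D$ can be made arbitrarily small by Proposition 3.2. Use $\sqrt{\mathcal DF}\le\varepsilon'F+\mathcal D/\varepsilon'$ with $\varepsilon'$ small, and absorb $Z$ and the time integral of the $\mathcal D$-terms into the position. Put $m=M/(1+\tau bM)$. For each $\varepsilon>0$, after enlarging $D_\varepsilon\ge1/\varepsilon$ and taking $\delta$ smaller, we obtain a curve $\hat\xi$ such that
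$$
|\hat\xi-\xi|\le\varepsilon,\qquad \Big|\frac{d\hat\xi}{dt}-mF\nu\Big|\le\varepsilon F\qquad\text{while }D\ge D_\varepsilon.\tag{4.4}
$$
Here $F$ and $\nu$ are evaluated at $\hat\xi$.

The distance from $\hat\xi$ to the boundary decreases at rate $(m+O(\varepsilon))F$. Its nearest boundary point moves at speed $O(\varepsilon F)$, and hence by $O(\varepsilon L)$ in total. Thus $\xi$ stays in $L\mathcal U$, within $O(\varepsilon L)$ of the segment.

Since $\nabla\log F=2\alpha\nu+O(1/D)$, (4.4) gives
$$
\frac d{dt}\frac1{F(\hat\xi)}=-2\alpha m+O(\varepsilon),\qquad\text{so}\qquad \frac{F(Lx_0)}{F(\xi(t))}=1-\frac t{T_0}+O(\varepsilon).
$$
Therefore $D$ reaches $D_\varepsilon$ at a time $(1+O(\varepsilon))T_0$. Letting $\varepsilon\to0$ for $t\le sT_0$ gives statement 3.

Finally, fix a small $\varepsilon_0$ and any $D_*\ge D_{\varepsilon_0}$. By (4.4) with $\varepsilon_0$, the passage from distance $D_\varepsilon$ to distance $D_*$ has duration and length bounded independently of $L$. This proves statements 1 and 2. The constant $D_*$ can be chosen uniformly for $0\le\tau\le1$. ∎

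## 5. Motion of Boundary Spikes

The closures of the orbits $p_i(s)$ are disjoint. We may therefore work on the interval where the nearest points $P_i$ are at least $cL$ apart. The final estimate will show that this interval is $[0,\infty)$. Proposition 3.2 applies with $\varepsilon=o(1)$.

Fix one spike and drop its index. At each time, choose coordinates at $P$ in which $\Omega_L$ is locally $\{x_d>g(x')\}$, with $g(0)=0$ and $\nabla g(0)=0$. Then $|\nabla^ng|\le CL^{1-n}$. Let $\zeta$ be a cutoff equal to $1$ on $B_{c'L}$ and supported in $B_{2c'L}$, where $c'$ is small and $|\nabla\zeta|\le C/L$.

### 5.1 Distance to the half-bumps

The map $\Theta(x)=(x',x_d-g(x'))$ preserves volume and satisfies $|\nabla\Theta-\mathrm{Id}|\le C|x|/L$. Let $\varrho$ be the even extension of $u_i\circ\Theta^{-1}$. It has mass $2M$ and centre of mass $0$, and it is uniformly close to $2MQ$.

The function $K*\varrho$ is even in $x_d$ and decays exponentially. So $\zeta\,(K*\varrho)\circ\Theta$ solves the weak Neumann problem with source $u_i$, up to an error $O(1/L)$ in $(H^1)'$. It therefore differs from $\mathcal Gu_i$ by $O(1/L)$ in $H^1$.

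With (2.1), this gives $I(\varrho)\le C(\mathcal D+L^{-2})$. Applying Lemma 2.2 to each spike, we obtain
$$
W:=v-\sum_i2M_iV(\cdot-P_i),\qquad \|W\|_{H^1}\le C\big(\sqrt{\mathcal D}+L^{-1}\big).\tag{5.1}
$$

### 5.2 The curvature force

Let $\mathbf e$ be a unit tangent vector at $P$ and put $S=\nabla^2g(0)$. The field
$$
X(x)=(\mathbf e-x_dS\mathbf e,\ S\mathbf e\cdot x')
$$
generates a rigid motion, so $\nabla X$ is antisymmetric. It is almost tangent to the boundary. Indeed, $\nu\,dS=(\nabla g,-1)\,dx'$, and on the boundary
$$
X\cdot(\nabla g,-1)=\tfrac12\nabla^3g(0)[\mathbf e,x',x']+O(|x'|^3/L^3).\tag{5.2}
$$
Also, $\partial_{\mathbf e}\Delta g(0)=L^{-2}\,\mathbf e\cdot\nabla H(P/L)$.

We insert $\zeta X$ in (2.2). Write $\mathcal R$ for any term of size $O(\mathcal D+\sqrt{\mathcal D}/L)+o(L^{-2})$.

The left side of (2.2) is $M\dot\xi\cdot\mathbf e+\mathcal R=M\dot P\cdot\mathbf e+\mathcal R$.

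In the bulk stress term only $\nabla\zeta$ contributes. On its support $u=0$ and $\mathcal Gu$ is exponentially small, so this term is $\mathcal R$ by (2.1).

In the boundary term, replacing $v$ by $\mathcal Gu_i$ costs $\mathcal R$. After this replacement, $\sigma$ decays exponentially and converges to $4M^2\sigma_Q$, where
$$
\sigma_Q=\tfrac12(Q^2-|\nabla V|^2-\alpha^2V^2).
$$
By (5.2) and radial symmetry, the boundary term equals
$$
-\frac{2M^2}{(d-1)L^2}\,\mathbf e\cdot\nabla H\int_{x_d=0}\sigma_Q|x'|^2\,dx'+\mathcal R .
$$
To evaluate this integral, apply (2.2) to the steady half-bump with the field $(0,|x'|^2)$. This gives
$$
-\int_{x_d=0}\sigma_Q|x'|^2=2\int_{x_d>0}|\nabla V|^2\,\frac{x_d|x'|^2}{|x|^2}=\frac{2(d-1)}{d+1}\int_{x_d>0}x_d|\nabla V|^2 .
$$
The boundary term is thus $c_*M^2L^{-2}\,\mathbf e\cdot\nabla H+\mathcal R$. The same type of integral appears in the energy expansion of Ni and Takagi [19].

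For the last term of (2.2), put $V_P=V(\cdot-P)$ and $Z=\int_{\Omega_L}W\nabla V_P$. We have
$$
\int_{\Omega_L}\nabla V_P\otimes\nabla V_P=\frac b2\,\mathrm{Id}+O(1/L),\qquad |\dot P_i|\le C\sqrt{\mathcal D}.
$$
Together with (5.1), these give
$$
\tau\int v_t\,\zeta X\cdot\nabla v=2\tau M\int v_t\,\mathbf e\cdot\nabla V_P+\mathcal R=2\tau M\,\mathbf e\cdot(\dot Z-Mb\dot P)+\mathcal R .
$$

Let $Z^\top$ be the part of $Z$ tangent to the boundary at $P$. Differentiating the projection costs $O(|Z||\dot P|/L)$, which is again $\mathcal R$. Collecting the terms, we find
$$
\frac d{dt}\big[(M+2\tau bM^2)P-2\tau MZ^\top\big]=\frac{c_*M^2}{L^2}\nabla H(P/L)+\mathcal R .\tag{5.3}
$$

### 5.3 Proof of Theorem 1.2

Put $q(s)=P(L^3s)/L$. The quantities $Z$ and $\int\mathcal D$ are bounded. Integrating (5.3) and using the Cauchy–Schwarz inequality, we get for all $s_1<s_2$
$$
\Big|q(s_2)-q(s_1)-\frac{c_*M}{1+2\tau bM}\int_{s_1}^{s_2}\nabla H(q)\,ds\Big|\le o(1)\,(1+s_2-s_1).
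$$
By Gronwall's inequality, on every interval of fixed length, $q$ stays within $o(1)$ of the exact solution of (1.5) with the same starting value.

This first brings $q$ into a small ball around the limiting maximum. For a suitable fixed time step, the exact flow contracts distances to that maximum by a factor $\frac12$. Iterating over such steps shows that $\sup_{s\ge0}|q(s)-p(s)|=o(1)$. In particular, the spikes remain separated for all time.

The estimate on the profiles is contained in Proposition 3.2. Finally, the trajectory is uniformly Hölder continuous and $\int_0^\infty\mathcal D<\infty$. By LaSalle's principle, all its limit points are steady states. ∎

## 6. Formation of a Boundary Spike

During the impact the solution is far from both profiles, and the energy falls by an amount of order one. We must exclude the ejection of cells. In the plane and for small $\alpha$, the kernel is logarithmic over a long range, and a logarithmic energy confines mass, as in [8]. Lemma 3.1 will turn this into a bound on the support.

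We use
$$
|K'(r)|\le\frac1{2\pi r}\quad(r>0),\qquad |K'(r)|\ge\frac cr\quad(\alpha r\le2).\tag{6.1}
$$
In this section $C$ and $c$ are independent of $\alpha\le\frac12$, and any dependence on $\alpha$ is shown. We choose radii $R_1,A,R_2$ first, and then $\alpha\le1/R_2$. After that we take $\tau$ and $\delta$ small and $L$ large.

*Proof of Theorem 1.3.*

**Step 1: bounds independent of $\alpha$.** Suppose that $\|\nabla\eta\|_{L^\infty}\le1$. Since $-\Delta\mathcal Gu\le u$, we have for $q\ge2$
$$
\frac d{dt}\int u^q+\frac{q(q-1)}2\int u^{q-1}|\nabla u|^2\le Cq^2\Big(\int u^{q+1}+M\Big).
$$
The Alikakos–Moser iteration and (F1) give $u\le C_1$, independently of $\alpha$ and $L$. In particular, $\mathcal E\ge-C_\alpha$ and $\int\mathcal D\le C_\alpha$.

For $\tau>0$ we have $\tau\eta_t=(\Delta-\alpha^2)\eta-\tau\mathcal Gu_t$. Hence
$$
\frac12\frac d{dt}\|\eta\|_\alpha^2\le-\frac{\alpha^2}\tau\|\eta\|_\alpha^2+\sqrt{C_1\mathcal D}\,\|\eta\|_\alpha\le C_\alpha\tau\mathcal D .
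$$
Thus $\|\eta\|_{H^1}^2\le C_\alpha(\delta^2+\tau)$. By interpolation with (F2) and a continuity argument, $\|\nabla\eta\|_{L^\infty}$ is as small as we wish for all time, once $\tau$ and $\delta$ are small depending on $\alpha$.

Suppose the support lies in a ball of any fixed radius and $L$ is large. Then Lemma 2.3 and (6.1) give $|\nabla v|\le C_2$ on the support. By (F2), the Hölder bound of $u$ is independent of $\alpha$ and of that radius.

**Step 2: approach to a distance independent of $\alpha$.** Put $R_1=4(R_0+1)$, and let $A\ge2R_1$. Suppose that $u$ is an interior cluster of radius $R_1$ with $D\ge A$. We claim that $f=\nabla v-\nabla K*u$ satisfies $|f|\le C/A$ on the support.

If $D$ is large depending on $\alpha$, this follows from Lemma 2.3 and Step 1. Otherwise, regard $u$ as a boundary cluster of larger radius. Then
$$
f=\nabla K*u^*+\nabla\eta+o(1),\tag{6.2}
$$
and the claim follows from (6.1).

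The excess energy satisfies
$$
\frac d{dt}\mathfrak e(u)\le-\frac12I(u)+\frac M2\sup_{\operatorname{supp}u}|f|^2 .
$$
By Lemma 2.1(ii), there is $\varepsilon_1>0$ such that $\mathfrak e(u)\le\varepsilon_1$ implies the mass hypothesis of Lemma 3.1 at radius $R_1$. By the same lemma, $I(u)\ge c$ whenever $\mathfrak e(u)\ge\varepsilon_1/2$. Both constants are independent of $\alpha\le1/R_1$.

Choose $A$ so large that $\mathfrak e(u)\le\varepsilon_1$ is preserved and the hypothesis on $f$ in Lemma 3.1 holds. That lemma and (F3) keep the support in $B_{R_1}(\xi)$ as long as $D\ge A$.

By Theorem 1.1, $D$ reaches $D_*\ge A$ at time $T$. For $A\le D\le D_*$, the image $u^*$ attracts $u$ towards the boundary. Since $M\dot\xi=\int uf$, (6.2) gives $\dot D\le-c_\alpha<0$ once $\tau$ and $\delta$ are small and $L$ is large. Hence $D=A$ at a time $t_1\le T+C_\alpha$, and $\xi(t_1)=Lp_0+o(L)$.

**Step 3: confinement through the impact.** From time $t_1$ on, regard $u$ as a boundary cluster. Let $R_2\ge2(A+R_1+1)$ and $\alpha\le1/R_2$. Consider the maximal interval starting at $t_1$ on which the cluster has radius $R_2$.

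By (2.5), Step 1 and the decay of $\mathcal E$, on this interval
$$
E(\tilde u(t))\le E(\tilde u(t_1))+1 .
$$
Add $2M^2K(1)$ to both sides, which amounts to replacing $K$ by $K-K(1)$. By (6.1), the right side is then at most $C$. Using (6.1) on the left, together with $u\le C_1$, we obtain
$$
\iint\log_+|x-y|\;\tilde u(x,t)\,\tilde u(y,t)\,dx\,dy\le C .
$$
This constant depends on $A$, but not on $R_2$ or $\alpha$.

By Chebyshev's inequality, at each time there is a point $x_1$ such that $\tilde u$ has mass at most $C/\log R_2$ outside $B_{\sqrt{R_2}}(x_1)$. Since $z$ is the centre of mass of $\tilde u$,
$$
|z-x_1|\le\sqrt{R_2}+\frac{CR_2}{\log R_2}.
$$
For large $R_2$ it follows that
$$
\int_{|x-z|>R_2/4}u\le\frac C{\log R_2}.
$$

On the other hand, (6.1) gives $\Gamma R_2\ge c$ in Lemma 3.1. The admissible outer mass in that lemma is therefore bounded below independently of $R_2$. Fix $R_2$ so large that the mass hypothesis holds, and set $\chi_0=R_2^2$.

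The hypothesis on $f$ follows from Lemma 2.3 and Step 1. Lemma 3.1 and (F3) now show that the support stays in $B_{R_2}(z(t))$ for all $t\ge t_1$.

**Step 4: relaxation to the half-bump.** Since $\int\mathcal D\le C_\alpha$, there is a time $t_2\in[t_1,t_1+\sqrt L]$ with $\mathcal D(t_2)\le C_\alpha/\sqrt L$. Up to that time the centre of mass moves by at most $C_\alpha L^{1/4}$.

Let $L\to\infty$. After rigid motions, $u(t_2)$ converges uniformly along subsequences to a compactly supported steady state in a half-plane. Its even extension has mass $2M$ and centre of mass $0$, so it equals $2MQ$ by Lemma 2.1.

By (2.1), $\|\eta(t_2)\|_{H^1}\to0$. For $\tau>0$, Schauder estimates bound $\eta(t_2)$ in $C^{2,\beta}$ for some $\beta>0$. Thus $u(t_2)$ is an $o(1)$-spike of mass $M$ at a boundary point $Lp_0+o(L)$, and $t_2=(1+o(1))T_0$.

Apply Theorem 1.2 from time $t_2$. Since $L^3=o(T_0)$, the spike is within $o(L)$ of $Lp_\infty$ for all $t\ge sT_0$. ∎
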